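\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\md}{\mathsf d}
\newcommand{\Wh}{W_{\mathrm{hom}}}
\newcommand{\WL}{W_{\mathrm{hom},L}}
\newcommand{\Wl}{W_{\mathrm{lam}}}
\newcommand{\pot}{L_{\mathrm{pot}}}
\newcommand{\sol}{L_{\mathrm{sol}}}
\newcommand{\ul}{\mathrm{uloc}}
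\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\title{Sharp quantitative homogenization of nonlinearly elastic,\\ randomly layered composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonlinearly elastic composites that are periodic along a family of parallel planes and random across them. Random laminates are a special case. Near the rotations we construct Lipschitz correctors and show that the homogenized energy $\Wh$ is $C^3$. Under a spectral gap or a mixing condition, we prove that representative volume elements of size $L$ approximate $\Wh$, $D\Wh$ and $D^2\Wh$ with systematic error $O(1/L)$. This removes the logarithm from the bound of Neukamm, Sch\"affner and Varga for laminates. We identify the leading term for the energy, which shows that the rate is optimal, and we give bounds for arbitrary correlations. For laminates with standard growth we also remove the restriction to small strains. If the law allows all stacking patterns, the one-cell formula holds exactly where a joint quasiconvexity condition on the phases is satisfied. The estimates for the energy extend to this whole set, and those for the derivatives to its interior.
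\end{abstract}

\tableofcontents

\section{Introduction}

The macroscopic response of a hyperelastic composite with stored energy $W(x,F)$ is governed by the multi-cell formula
\begin{equation}\label{eq:cell}
\Wh(F)=\lim_{L\to\infty}\WL(F),\qquad
\WL(F):=\inf_{\varphi\in W^{1,p}_{\rm per}(\Box_L;\R^d)}\fint_{\Box_L}W(x,F+\nabla\varphi)\,dx,
\end{equation}
where $\Box_L=(0,L)^d$; see \cite{Bra85,Mul87} for periodic and \cite{MM94} for random media. In the random case one computes $\WL$ on a sample, called a representative volume element (RVE). Repeated sampling reduces the fluctuations of the result, but not its \emph{systematic error} $\E[\WL]-\Wh$.

Since $W$ is not convex, even the differentiability of $\Wh$ is a delicate matter. Neukamm, Sch\"affner and Varga \cite{NSV21} treated random laminates, where $W$ depends on $x$ only through $x_d$, for $F$ in a small neighborhood of $\SO(d)$. They represented $\Wh$ by a corrector and proved that it is $C^3$. For periodized ensembles with a spectral gap, they bounded the fluctuations of $\WL$, $D\WL$ and $D^2\WL$ by $L^{-1/2}$ and the systematic errors by $L^{-1}\ln L$. Their theorems lead to three questions.
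\begin{itemize}
\item[(Q1)] What is the true size of the systematic error?
\item[(Q2)] Does the theory extend to random media whose corrector equation is not an ODE?
\item[(Q3)] For which $F$ is it valid?
\end{itemize}
We obtain the following answers.
\begin{itemize}
\item (Answer to (Q1)). The systematic errors are $O(1/L)$, and this is optimal. We compute the leading term for the energy. The spectral gap may be replaced by a mixing condition, and the ensemble need not be periodized. See Theorem~\ref{T:2} and Remark~\ref{R:sharp}.
\item (Answer to (Q2)). The corrector representation and the sharp error estimates hold for \emph{layered composites}, which are periodic in $x'=(x_1,\dots,x_{d-1})$ and random in $x_d$; see Theorem~\ref{T:1}. A random stack of periodically reinforced plies with diffuse in-plane interfaces is an example. With two random directions, Lipschitz correctors need not exist; see Proposition~\ref{P:two}.
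\item (Answer to (Q3)). For laminates with standard growth whose law allows all stacking patterns, we characterize the matrices $F$ at which the one-cell formula holds, and we extend the error estimates to them. See Theorem~\ref{T:3}.
\end{itemize}

We next describe earlier work and our method.\smallskip

{\it Correctors in nonlinear elasticity.} Laminates can buckle under compression \cite{Mul87,GMT93}, so a one-cell formula cannot hold for all $F$. For periodic composites and small strains it was proved by Neukamm and Sch\"affner \cite{NS18,NS19}. Following \cite{CDKM06}, they add a multiple of the determinant to $W$ so that the sum agrees near $\SO(d)$ with a convex minorant. The argument then requires a uniform Lipschitz bound on the corrector. This bound comes from periodicity in \cite{NS18,NS19} and from the ODE structure in \cite{NSV21}. We use the same convexification.\smallskip

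{\it Systematic errors.} For uniformly elliptic problems that are random in all $d$ directions, the systematic error of periodized ensembles is bounded by $L^{-d}$ times a power of $\ln L$; see \cite{GNO15} for linear and \cite{FN21} for monotone equations. As in \cite{NSV21}, the logarithm comes from screening the corrector equation with a massive term. Clozeau, Josien, Otto and Xu \cite{CJOX24} removed it and found the leading term, for linear equations with Gaussian coefficients and $d>2$. We use neither screening nor Gaussian calculus.\smallskip

{\it Prescribing the traction.} We fix the mean traction $\tau$ on the planes $x_d=\mathrm{const}$ instead of the last column of $F$. For laminates this change of variables is classical, see \cite{Bac62}. For layered composites it makes the solution depend on the medium in an exponentially local way, by a Saint-Venant estimate in the spirit of \cite{Tou65}. Together with Dong's partial Schauder estimate \cite{Don12}, this gives a Lipschitz bound for \emph{every} stacking sequence. The energy at fixed traction is then a linear function of the law of the medium, and both $\Wh$ and $\WL$ are partial Legendre transforms of it. Up to a small error, the bias is thus created by a finite-dimensional maximization. We expand this maximization as is customary for sample average approximations, see \cite[Chapter~5]{SDR09}.\smallskip

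{\it Limitations.} We need H\"older continuity in $x'$, although none in $x_d$. We prove no rates for buckled states, nor for media that are random in several directions.
\medskip

\noindent{\bf Structure of the paper:} Section~\ref{S:2} states the results. Section~\ref{S:3} contains the deterministic analysis, from which the qualitative results are derived in Section~\ref{S:4}. The probabilistic input is in Section~\ref{S:5}, and the error estimates are proved in Section~\ref{S:6}.
\medskip

\noindent{\bf Notation.}
\begin{itemize}
\item We take $d\ge2$ and set $\Box=\Box_1$, $\T=\R^{d-1}/\Z^{d-1}$ and $Z=\T\times\R$. Functions on $Z$ are identified with functions on $\R^d$ that are periodic in $x'$.
\item $(A|b)$ is the matrix with first columns $A\in\R^{d\times(d-1)}$ and last column $b\in\R^d$.
\item $U_\delta=\{F:\dist(F,\SO(d))<\delta\}$, and $D$ differentiates in the matrix variable.
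\item $\lesssim$ means $\le$ up to a constant that depends only on $d$ and the parameters $\alpha,p$ below.
\end{itemize}

\section{Setting and main results}\label{S:2}

Let $\Omega$ be the space of measurable maps $\omega:\R\to\R^n$, with shifts $T_s\omega=\omega(\cdot+s)$. Throughout, $\PP$ is the law of a jointly measurable, stationary and ergodic process in $\Omega$. A field $f$ on $\Omega\times Z$ is \emph{stationary} if $f(T_s\omega,x)=f(\omega,x+se_d)$. For a shift-invariant probability measure $\nu$ we write
\[
\langle f\rangle_\nu:=\int_\Omega\int_\Box f\,dx\,d\nu,\qquad \langle f\rangle:=\langle f\rangle_\PP .
\]

\begin{definition}
The class $\mathcal W^p_\alpha$ consists of the Borel functions $W:\R^{d\times d}\to[0,\infty]$ with $W(\Id)=0$ and $\|W\|_{C^3(\overline{U_\alpha})}<1/\alpha$ such that, for all $F\in\R^{d\times d}$ and $R\in\SO(d)$,
\[
W(RF)=W(F),\qquad W(F)\ge\alpha\dist^2(F,\SO(d)),\qquad W(F)\ge\alpha|F|^p-\tfrac1\alpha .
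\]
\end{definition}

\begin{assumption}\label{A:1}
Let $\alpha\in(0,1]$ and $p\ge d$. The function $W:\R^n\times\T\times\R^{d\times d}\to[0,\infty]$ is Borel, $W(m,x',\cdot)\in\mathcal W^p_\alpha$ for all $(m,x')$, and
\[
|D^2W(m,x',F)-D^2W(m,y',F)|\le\tfrac1\alpha|x'-y'|^\alpha\qquad\text{for all }F\in U_\alpha.
\]
\end{assumption}

The composite has stored energy $W(\omega(x_d),x',F)$, and we often omit the first two arguments. It is a \emph{laminate} if $W$ does not depend on $x'$. Laminates with $n=1$ form the setting of \cite{NSV21}. We define $\WL(\omega,F)$ by \eqref{eq:cell}. Here $L\ge2$ is an integer, or any real number for laminates.

Our first theorem extends \cite[Theorem~2.4]{NSV21} to layered composites.

\begin{theorem}[Corrector representation and regularity]\label{T:1}
Under Assumption~\ref{A:1} there are $\bar\delta,\kappa,c>0$, depending only on $\alpha,d,p$, such that the following holds for $F\in U_{\bar\delta}$ and $h:=\dist(F,\SO(d))$.
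\begin{enumerate}
\item (Homogenized energy). $\WL(\omega,F)$ converges almost surely to a deterministic limit $\Wh(F)$.
\item (Corrector). There is an almost surely unique field $\varphi_F:\Omega\times Z\to\R^d$ with stationary gradient such that
\[
\dive DW(F+\nabla\varphi_F)=0,\qquad\|\nabla\varphi_F\|_{L^\infty}\le ch,\qquad\langle\nabla\varphi_F\rangle=0,\qquad\int_\Box\varphi_F=0 .
\]
It is almost surely sublinear, and $\Wh(F)=\langle W(F+\nabla\varphi_F)\rangle$.
\item (Regularity). $\Wh$ and $\WL(\omega,\cdot)$ belong to $C^3(U_{\bar\delta})$, and
\[
D\Wh(F)=\langle DW(F+\nabla\varphi_F)\rangle,\qquad
D^2\Wh(F)H=\langle D^2W(F+\nabla\varphi_F)(H+\nabla\varphi_{F,H})\rangle .
\]
Here $\nabla\varphi_{F,H}$ is the derivative of $F\mapsto\nabla\varphi_F\in L^2(\Omega\times\Box)$ in direction $H$. It solves the linearized corrector equation and is bounded by $c|H|$.
\item (Strong rank-one convexity). $D^2\Wh(F)[H,H]\ge|H|^2/c$ for all $H$ of rank one.
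\item (Locality). The proof defines $\nabla\varphi_F(\omega,\cdot)$ for every $\omega\in\Omega$. If $\omega=\tilde\omega$ on $(-r,r)$, then $\|\nabla\varphi_F(\omega,\cdot)-\nabla\varphi_F(\tilde\omega,\cdot)\|_{L^2(\Box)}\le che^{-\kappa r/2}$.
\end{enumerate}
\end{theorem}

The restriction to one random direction cannot be dropped.

\begin{proposition}\label{P:two}
Let $d=2$. There is a random energy $W(x,\cdot)\in\mathcal W^2_\alpha$, smooth in $x$ and i.i.d.\ on the unit squares of a lattice, with the following property. Almost surely, for every $F=\lambda\Id$ with $0<\lambda\ne1$, the equation $\dive DW(x,F+\nabla\varphi)=0$ has no sublinear solution with $F+\nabla\varphi\in U_{1/8}$ a.e.
\end{proposition}

Both results are proved in Section~\ref{S:4}. For the quantitative theory we assume the same additional regularity as \cite{NSV21}: for all $m,\tilde m,x'$,
\begin{equation}\label{eq:reg}
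\|D^4W(m,x',\cdot)\|_{C(\overline{U_\alpha})}\le\tfrac1\alpha,\qquad
\|W(m,x',\cdot)-W(\tilde m,x',\cdot)\|_{C^3(\overline{U_\alpha})}\le\tfrac1\alpha|m-\tilde m| .
\end{equation}

\begin{definition}[Sampling laws]
An \emph{$L$-periodic approximation} of $\PP$ is a stationary law on $L$-periodic configurations under which $\omega|_{(-L/4,L/4)}$ is distributed as under $\PP$. A \emph{sampling law} $\PP_L$ is either such an approximation or $\PP$ itself. We denote its expectation by $\E_L$. With $\varrho(m,\tilde m):=\min\{1,|m-\tilde m|\}$ we set
\begin{equation}\label{eq:metric}
\md(\omega,\tilde\omega)^2:=\int_\R e^{-\kappa|s|}\varrho(\omega(s),\tilde\omega(s))^2\,ds,\qquad
v_L:=\sup_f\Var_L\Big(\fint_0^Lf(T_s\omega)\,ds\Big),
\end{equation}
where $f:\Omega\to\R$ ranges over the functions that are $1$-Lipschitz for $\md$.
\end{definition}

The number $v_L$ is finite because $\md$ is bounded. It involves only the law of the medium. Either of the next two conditions implies $v_L\le C/L$, see Lemma~\ref{L:var}.

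\begin{definition}[Fast decorrelation]
\leavevmode
\begin{enumerate}
\item $\PP_L$ has a \emph{spectral gap} $\rho>0$ if all random variables $\mathcal F$ satisfy
\[
\Var_L(\mathcal F)\le\frac1{\rho^2}\E_L\int_I(\partial_y\mathcal F)^2\,dy,\qquad
\partial_y\mathcal F:=\sup_{|\delta\omega|\le1}\limsup_{t\to0}\frac{|\mathcal F(\omega+t\delta\omega)-\mathcal F(\omega)|}{|t|}.
\]
For a periodic approximation, $I=(0,L)$ and $\delta\omega$ is $L$-periodic with support in $B_1(y)+L\Z$. For $\PP_L=\PP$, we take $I=\R$ and $\delta\omega$ supported in $B_1(y)$.
\item $\PP$ is \emph{integrably mixing} if $\int_0^\infty\mathfrak m(s)\,ds<\infty$. Here $\mathfrak m(s)$ is the supremum of $|\PP(\mathcal A\cap\mathcal B)-\PP(\mathcal A)\PP(\mathcal B)|$ over events $\mathcal A$ depending on $\omega|_{(-\infty,0)}$ and $\mathcal B$ depending on $\omega|_{(s,\infty)}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Sharp RVE estimates]\label{T:2}
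Let Assumption~\ref{A:1} and \eqref{eq:reg} hold, and let $\PP_L$ be a sampling law. For $F\in U_{\bar\delta}$ and $\ell\in\{0,1,2\}$ put
\[
h:=\dist(F,\SO(d)),\qquad \Delta_\ell:=D^\ell\WL(\cdot,F)-D^\ell\Wh(F),\qquad \xi_L:=\fint_{\Box_L}\partial_d\varphi_F\,dx .
\]
Below, $c=c(\alpha,d,p)$, while $C$ may also depend on $\rho$ or on $\int_0^\infty\mathfrak m$.
\begin{enumerate}
\item (Arbitrary correlations).
\begin{equation}\label{eq:general}
\E_L[|\Delta_\ell|^2]\le c\,h^{4-2\ell}\Big(v_L+\frac1L\Big),\qquad
|\E_L[\Delta_\ell]|\le c\,h^{2-\ell}\Big(v_L+\frac1L\Big).
\end{equation}
\item (Fast decorrelation). If $\PP_L$ has a spectral gap, or if $\PP$ is integrably mixing, then
\begin{equation}\label{eq:nolog}
\big|\E_L[D^\ell\WL(F)]-D^\ell\Wh(F)\big|\le C\,\frac{h^{2-\ell}}{L}.
\end{equation}
In the first case, also $|\Delta_\ell|\le\mathcal C\,h^{2-\ell}L^{-1/2}$ with $\E_L[\exp(\mathcal C/C)]\le2$.
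\item (Lower bound and leading term). If $\PP_L$ is a periodic approximation, then
\begin{equation}\label{eq:twosided}
\tfrac1c\,\E_L[|\xi_L|^2]-ch^2e^{-L/c}\le\E_L[\Delta_0]\le c\,\E_L[|\xi_L|^2]+ch^2e^{-L/c}.
\end{equation}
If it has a spectral gap, then
\begin{equation}\label{eq:leading}
\Big|\E_L[\Delta_0]-\tfrac12\E_L\big[D^2\Wh(F)[\xi_L\otimes e_d,\xi_L\otimes e_d]\big]\Big|\le Ch^2L^{-3/2}.
\end{equation}
For laminates, $\PP_L=\PP$ is allowed as well, and \eqref{eq:twosided} holds without the exponential terms.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{S:6}. Part (ii) contains \cite[Theorem~2.11]{NSV21}, with $1/L$ in place of $\ln L/L$.

\begin{remark}[Optimality]\label{R:sharp}
Consider a laminate driven by a centered scalar Gaussian field with continuous covariance $k\ge0$ and $k(0)=1$. By \eqref{eq:pointwise} below, $\partial_d\varphi_F$ is a function of $\omega(x_d)$. Expand it as $\sum_{j\ge1}a_jH_j(\omega(x_d))$ in normalized Hermite polynomials. For any periodic approximation,
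\[
L\,\E_L[\xi_L\otimes\xi_L]=\sum_{j\ge1}a_j\otimes a_j\int_{-L/2}^{L/2}k(s)^j\,ds .
\]
If $k$ has compact support, the periodized Gaussian laws have a uniform spectral gap \cite[Remark~2.10]{NSV21}. Then \eqref{eq:leading} gives
\[
\lim_{L\to\infty}L\,\E_L[\Delta_0]=\frac12\sum_{j\ge1}D^2\Wh(F)[a_j\otimes e_d,a_j\otimes e_d]\int_\R k(s)^j\,ds .
\]
This limit is positive whenever $\varphi_F\ne0$. Since $\Delta_0$ and $\Delta_1$ vanish on $\SO(d)$, integration in $F$ shows that for no $\ell\in\{0,1,2\}$ is $\E_L[\Delta_\ell]=o(1/L)$ uniformly on $U_{\bar\delta}$.

If instead $k(s)=(1+|s|)^{-\vartheta}$, $a_1\neq0$ and $\PP_L=\PP$, the same expansion and \eqref{eq:twosided} show that $\E_L[\Delta_0]$ has exact order $L^{-\vartheta}$ for $0<\vartheta<1$, and $L^{-1}\ln L$ for $\vartheta=1$. So the term $v_L$ in \eqref{eq:general} is needed.
\end{remark}

The term of order $1/L$ disappears from the total error if one loads independent samples in series instead of averaging their energies.

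\begin{corollary}[Samples in series]\label{C:MC}
In the setting of Theorem~\ref{T:2}, let $\omega_1,\dots,\omega_N$ be independent samples of an $L$-periodic approximation, and set
\[
W_{L,N}(F):=\inf\Big\{\frac1N\sum_{i=1}^N\WL(\omega_i,F+a_i\otimes e_d):\ a_i\in\R^d,\ \sum_ia_i=0\Big\}.
\]
Then $W_{L,N}\in C^3(U_{\bar\delta})$, and for $\ell\in\{0,1,2\}$,
\[
\E_L\big[|D^\ell W_{L,N}(F)-D^\ell\Wh(F)|^2\big]^{1/2}\le c\,h^{2-\ell}\big(\sqrt{v_L/N}+e^{-L/c}\big).
\]
\end{corollary}

We finally turn to large strains. The next hypothesis replaces Assumption~\ref{A:1} and \eqref{eq:reg}. Under it, any fixed $\kappa>0$ may be used in \eqref{eq:metric}.

\begin{assumption}\label{A:2}
$W=W(m,F)$ describes a laminate, and for some $\alpha>0$, $p\ge2$ and all $m,F,a$,
\[
\alpha|F|^p-\tfrac1\alpha\le W(m,F)\le\tfrac1\alpha(1+|F|^p),\qquad D^2W(m,F)[a\otimes e_d,a\otimes e_d]\ge\alpha|a|^2 .
\]
For each closed ball $B\subset\R^{d\times d}$, the map $m\mapsto W(m,\cdot)$ is bounded into $C^4(B)$ and Lipschitz into $C^3(B)$.
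\end{assumption}

Under this growth condition the limit \eqref{eq:cell} exists almost surely for all $F$ and is deterministic \cite{MM94}. As shown in Section~\ref{S:4}, each $F=(A|b)$ determines a unique traction $\sigma\in\R^d$ and unique matrices $F_m=(A|b_m)$ such that
\begin{equation}\label{eq:Fm}
DW(m,F_m)e_d=\sigma\quad\text{for all }m,\qquad\E[F_{\omega(0)}]=F .
\end{equation}
The least energy of a stationary one-dimensional corrector is $\Wl(F):=\E[W(\omega(0),F_{\omega(0)})]$. Thus the one-cell formula holds at $F$ precisely if $\Wh(F)=\Wl(F)$.

\begin{definition}[Stable set, rich laws]
Let $K\subset\R^n$ be the support of the law of $\omega(0)$. The set $\mathcal S$ consists of all $F$ such that
\begin{equation}\label{eq:S}
\int_\R\ \inf_{m\in K}\int_{\R^{d-1}}\big(W(m,F_m+\nabla\psi)-W(m,F_m)\big)\,dx'\,dx_d\ge0\qquad\text{for all }\psi\in C_c^\infty(\R^d;\R^d).
\end{equation}
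We call $\PP$ \emph{rich} if for every step function $m:(0,1)\to K$ and every $\varepsilon>0$ there is $\lambda>0$ with $\PP\big[\int_0^1\varrho(\omega(\lambda s),m(s))\,ds<\varepsilon\big]>0$.
\end{definition}

For a single phase, \eqref{eq:S} is quasiconvexity at $F$. In the variables $(A,\sigma)$ it depends on the law only through $K$, and not on volume fractions or correlations. Stacks of i.i.d.\ layers are rich. So are the Gaussian fields of Remark~\ref{R:sharp} with compactly supported covariance, since their covariance operator on $L^2(0,1)$ is injective.

\begin{theorem}[The exact range for laminates]\label{T:3}
Let Assumption~\ref{A:2} hold, and let $\PP_L$ be a sampling law. The constant $C$ below is independent of $L$ and of the choice of $\PP_L$.
\begin{enumerate}
\item (One-cell formula). If $F\in\mathcal S$, then $\Wh(F)=\Wl(F)$. If $F\notin\mathcal S$ and $\PP$ is rich, then $\Wh(F)<\Wl(F)$.
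\item (Energy). For every $F\in\mathcal S$,
\[
\E_L[\Delta_0^2]\le C(v_L+L^{-1}),\qquad0\le\E_L[\Delta_0]\le C(v_L+L^{-1}).
\]
\item (Stress and tangent moduli). Let $F$ be an interior point of $\mathcal S$. Then $\Wh$ is $C^3$ near $F$. The same is true of $\WL(\omega,\cdot)$ on an event $\mathcal G$ such that, for $\ell\in\{1,2\}$,
\[
\PP_L(\mathcal G^c)+\E_L[\mathbf 1_{\mathcal G}|\Delta_\ell|^2]+|\E_L[\mathbf 1_{\mathcal G}\Delta_\ell]|\le C(v_L+L^{-1}).
\]
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{S:4}, and the other parts in Section~\ref{S:6}. No strict form of \eqref{eq:S} is required.

\begin{remark}[An unbounded stable range]
Let $d=2$, $\phi(t)=\sqrt{1+t^2}-1$ and
\[
W(m,F)=a_m(|F|^2-2\det F)+k_m\phi(\det F-1),
\]
where $a_m,k_m$ are Lipschitz in $m$ and take values in a compact subset of $(0,\infty)$. Assumption~\ref{A:2} holds with $p=2$. Put $t_m=k_m\phi'(\det F_m-1)$. By convexity of $\phi$,
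\[
W(m,F_m+H)-W(m,F_m)-DW(m,F_m)\cdot H\ge a_m|H|^2+(t_m-2a_m)\det H .
\]
The right side is nonnegative if $0\le t_m\le4a_m$. If this holds for all $m$, then \eqref{eq:S} follows, because $\int DW(m,F_m)\cdot\nabla\psi\,dx_1=\sigma\cdot\int\partial_2\psi\,dx_1$. In uniaxial tension we have $A=\lambda e_1$ with $\lambda>1$, and $\sigma=0$. Then $F_m=\operatorname{diag}(\lambda,\lambda_m)$ with $1/\lambda<\lambda_m<\lambda$, so $t_m/(2a_m)=1-\lambda_m/\lambda$ stays in a compact subset of $(0,1)$. The whole tension curve therefore lies in the interior of $\mathcal S$, at any contrast.
\end{remark}

\section{Deterministic intermediate results}\label{S:3}

In this section Assumption~\ref{A:1} is in force. When \eqref{eq:reg} is not assumed, we read $\varrho(m,\tilde m)$ as $\mathbf 1_{m\ne\tilde m}$, also in the definition of $\md$. The proofs are collected in Section~\ref{S:34}.

\subsection{Reduction to a convex problem}

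We rely on \cite[Corollary~2.3]{NS18}, see also \cite[Lemma~3.2]{NSV21}. It provides $\mu,\beta_0,\delta_0>0$, depending only on $\alpha,d,p$, with the following property. For every $W\in\mathcal W_\alpha^p$ there is $V_0\in C^2(\R^{d\times d})$ with $\beta_0\le D^2V_0\le1/\beta_0$ and $V_0\le W+\mu\det$, with equality on $U_{\delta_0}$. Put
\[
\mathcal D(H):=\det(\Id+H)-1-\operatorname{tr}H,\qquad\widetilde W(m,x',H):=W(m,x',\Id+H)+\mu\mathcal D(H).
\]

\begin{lemma}\label{L:V}
There are $\beta,\delta\in(0,1)$, depending only on $\alpha,d,p$, and a Borel function $V(m,x',H)$ of class $C^3$ in $H$ with the following properties.
\begin{enumerate}
\item $V$ and $DV$ vanish at $H=0$, $\beta\le D^2V\le1/\beta$ and $|D^3V|\lesssim1$. Under \eqref{eq:reg}, also $|D^4V|\lesssim1$.
\item If $|H|<\delta$, then $V(H)=\widetilde W(H)$, and $\widetilde W(H')\ge V(H)+DV(H)\cdot(H'-H)$ for all $H'$.
\item $|D^2V(m,x',H)-D^2V(m,y',H)|\lesssim|x'-y'|^\alpha$, and for $0\le k\le3$,
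\[
|D^kV(m,x',H)-D^kV(\tilde m,x',H)|\lesssim\varrho(m,\tilde m)|H|^{(2-k)_+}.
\]
\end{enumerate}
\end{lemma}

\subsection{Elliptic estimates on the cylinder}

Set $\kappa:=\beta^2/2$, $\gamma:=\alpha/2$ and $\eta_s(x):=e^{-\kappa|x_d-s|}$. We use the norms
\[
\|f\|_\ul:=\sup_s\|f\|_{L^2(\T\times(s,s+1))},\qquad\|f\|_\gamma:=\operatorname*{ess\,sup}_{s}\|f(\cdot,s)\|_{C^{0,\gamma}(\T)}
\]
and the spaces
\begin{align*}
\pot&:=\{\nabla u:\ u\in H^1_{\rm loc}(Z;\R^d),\ \|\nabla u\|_\ul<\infty\},\\
\sol&:=\Big\{J:\ \|J\|_\ul<\infty,\ \dive J=0,\ \int_\T Je_d\,dx'=0\Big\}.
\end{align*}
If $\dive J=0$, the mean traction $\int_\T Je_d\,dx'$ does not depend on $x_d$.

\begin{lemma}[Saint-Venant estimate]\label{L:SV}
Let $a(x,H)$ be measurable in $x\in Z$, and $\beta$-strongly monotone and $1/\beta$-Lipschitz in $H$. Assume $\|a(\cdot,0)\|_\ul<\infty$. Then there is a unique $\nabla u\in\pot$ with $a(\cdot,\nabla u)\in\sol$. If $\nabla\tilde u\in\pot$ and $a(\cdot,\nabla\tilde u)+r\in\sol$, then
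\begin{equation}\label{eq:SV}
\int_Z\eta_s|\nabla u-\nabla\tilde u|^2\lesssim\int_Z\eta_s|r|^2\quad\text{for all }s\in\R,\qquad\|\nabla u-\nabla\tilde u\|_\ul\lesssim\|r\|_\ul .
\end{equation}
Moreover, bounded stationary fields $J$ and $\nabla w$ with values in $\sol$ and $\pot$ satisfy
\begin{equation}\label{eq:HM}
\langle J\cdot\nabla w\rangle_\nu=0\qquad\text{for every shift-invariant }\nu .
\end{equation}
\end{lemma}

\begin{lemma}\label{L:Sch}
Let $\mathbb L$ be a symmetric coefficient field on $Z$ with $\beta\le\mathbb L\le1/\beta$ and $\|\mathbb L\|_\gamma\lesssim1$. If $\nabla u\in\pot$ and $\mathbb L\nabla u+g\in\sol$, then $\|\nabla u\|_\gamma\lesssim\|g\|_\gamma$.
\end{lemma}

\subsection{Lipschitz estimates and differentiability at prescribed traction}

Let $\omega\in\Omega$, $z=(A|\tau)$ and $\zeta=(B|\theta)$. Lemma~\ref{L:SV} defines fields $P_z=P_z(\omega,\cdot)$ and $Q_z\zeta$ by
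\begin{align}
P_z&\in(A|0)+\pot,& DV(P_z)-\tau\otimes e_d&\in\sol,\label{eq:P}\\
Q_z\zeta&\in(B|0)+\pot,& D^2V(P_z)Q_z\zeta-\theta\otimes e_d&\in\sol.\label{eq:Q}
\end{align}
They are stationary by uniqueness. They are measurable in $\omega$ because they are obtained as limits of fixed point iterations. For laminates, uniqueness also gives
\begin{equation}\label{eq:pointwise}
P_z(\omega,x)=\big(A\,|\,b_z(\omega(x_d))\big),\qquad\text{where }b_z(m)\text{ solves }DV\big(m,(A|b_z(m))\big)e_d=\tau .
\end{equation}

\begin{lemma}\label{L:P}
There is $\delta_1=\delta_1(\alpha,d,p)\in(0,1)$ such that for $|z|,|\tilde z|<\delta_1$, $|\zeta|\le1$ and all $\omega,\tilde\omega\in\Omega$:
\begin{enumerate}
\item $\|P_z\|_{L^\infty}\lesssim|z|$, $\|P_z\|_{L^\infty}<\delta$ and $\|Q_z\zeta\|_{L^\infty}\lesssim1$;
\item $\|P_{\tilde z}-P_z-Q_z(\tilde z-z)\|_\ul\lesssim|\tilde z-z|^2$ and $\|Q_{\tilde z}\zeta-Q_z\zeta\|_\ul\lesssim|\tilde z-z|$;
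\item $\|P_z(\omega)-P_z(\tilde\omega)\|_{L^2(\Box)}\lesssim|z|\,\md(\omega,\tilde\omega)$ and $\|Q_z(\omega)\zeta-Q_z(\tilde\omega)\zeta\|_{L^2(\Box)}\lesssim\md(\omega,\tilde\omega)$.
\end{enumerate}
\end{lemma}

For a shift-invariant probability measure $\nu$, not necessarily ergodic, define the energy at prescribed traction by
\[
G_\nu(z):=\langle V(P_z)-\tau\cdot P_ze_d\rangle_\nu .
\]

\begin{lemma}\label{L:G}
On $\{|z|<\delta_1\}$ the function $G_\nu$ is $C^3$, with $\|G_\nu\|_{C^3}\lesssim1$ and $\partial_\tau^2G_\nu\le-\beta$, and
\begin{equation}\label{eq:DG}
DG_\nu(z)\cdot(B|\theta)=\langle DV(P_z)\cdot(B|0)-\theta\cdot P_ze_d\rangle_\nu .
\end{equation}
For $0\le k\le3$ we have $D^kG_\nu(z)=\int f_k(\omega,z)\,d\nu(\omega)$, with $f_k$ independent of $\nu$. For $k\le2$,
\begin{equation}\label{eq:fk}
|f_k(\omega,z)-f_k(\tilde\omega,z)|\lesssim|z|^{(2-k)_+}\md(\omega,\tilde\omega).
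\end{equation}
Under \eqref{eq:reg}, this also holds for $k=3$, and $\|G_\nu\|_{C^{3,1}}\lesssim1$.
\end{lemma}

The last lemma is finite-dimensional. Let $G$ be defined on an open ball in $\R^{d\times d}$ and strongly concave in $\tau$. Let $E=(A|b)$. If $\tau\mapsto\tau\cdot b+G(A|\tau)$ has a critical point, we call $z=(A|\tau)$ the \emph{dual point} of $E$ and set
\[
G^*(E):=\tau\cdot b+G(z)=\max_{\tau'}\big(\tau'\cdot b+G(A|\tau')\big).
\]
If $G\in C^3$, the implicit function theorem shows that $z$ is a $C^2$ function of $E$. Hence $G^*$ is $C^3$ near $E$, with
\begin{equation}\label{eq:dual}
\begin{aligned}
DG^*(E)&=(\partial_AG(z)\,|\,\tau),\\
D^2G^*(E)[(B|a),(B|a)]&=\max_\theta\big(2\theta\cdot a+D^2G(z)[(B|\theta),(B|\theta)]\big).
\end{aligned}
\end{equation}
In particular $\mathbb A:=\partial_b^2G^*(E)=-(\partial_\tau^2G(z))^{-1}$.

\begin{lemma}[Perturbation of partial Legendre transforms]\label{L:Leg}
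Let $G,\tilde G$ be defined on the same ball, with $C^2$-norms at most $M$ and $\partial_\tau^2G,\partial_\tau^2\tilde G\le-1/M$. Suppose $E$ has dual points $z$ and $\tilde z$. Put $X_k:=D^k(\tilde G-G)(z)$ and $\xi:=-\partial_\tau(\tilde G-G)(z)$. Then, with $C=C(M,d)$,
\begin{equation}\label{eq:L0}
|\tilde z-z|\le C|\xi|,\qquad\tfrac1C|\xi|^2\le(\tilde G^*-G^*)(E)-X_0\le C|\xi|^2 .
\end{equation}
If also the $C^{3,1}$-norms are at most $M$, there are linear maps $\Lambda_1,\Lambda_2$ of norm at most $C$, depending only on $G$ and $E$, such that
\begin{align}
\big|(\tilde G^*-G^*)(E)-X_0-\tfrac12\mathbb A\xi\cdot\xi\big|&\le C|X_1|^2(|X_1|+|X_2|),\label{eq:L0b}\\
\big|D(\tilde G^*-G^*)(E)-\Lambda_1X_1\big|&\le C|X_1|(|X_1|+|X_2|),\label{eq:L1}\\
\big|D^2(\tilde G^*-G^*)(E)-\Lambda_2(X_1,X_2)\big|&\le C(|X_1|+|X_2|+|X_3|)^2.\label{eq:L2}
\end{align}
\end{lemma}

\subsection{Proofs of deterministic intermediate results}\label{S:34}

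\begin{proof}[Proof of Lemma~\ref{L:V}]
Let $q(H)=\frac12D^2\widetilde W(0)[H,H]$, and let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For $2\delta<\min\{\alpha,\delta_0\}$ set
\[
V:=q+\chi(\cdot/\delta)(\widetilde W-q).
\]
Since $\widetilde W-q$ and its first two derivatives vanish at $0$, we have $|D^2(V-q)|\lesssim\delta$. Also $\beta_0\le D^2q\le1/\beta_0$. Fixing $\delta$ small gives (i). Part (ii) holds because $\widetilde W$ has a convex minorant that coincides with it on $B_\delta$. In (iii), the bounds for $D^2\widetilde W$ and $D^3\widetilde W$ on $B_{2\delta}$ hold by assumption. Those for lower derivatives follow by integration from $0$, and they carry over to $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:SV}]
\step1 A weighted orthogonality. Let $J\in\sol$, $\nabla w\in\pot$ and $\bar w(x_d):=\int_\T w\,dx'$. Let $\eta(x_d)$ be Lipschitz, with $\eta$ and $\eta'$ decaying exponentially. The mean traction of $J$ vanishes, so $\int_Z\eta J\cdot\nabla\bar w=0$. Testing $\dive J=0$ with $\eta(w-\bar w)$ and using Poincar\'e's inequality on $\T$ gives
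\begin{equation}\label{eq:orth}
\Big|\int_Z\eta\,J\cdot\nabla w\Big|\le\int_\R|\eta'(s)|\,\|J(\cdot,s)\|_{L^2(\T)}\|\nabla w(\cdot,s)\|_{L^2(\T)}\,ds .
\end{equation}
For \eqref{eq:HM}, choose $\eta=\varepsilon e^{-\varepsilon|x_d|}$, integrate with respect to $\nu$, and let $\varepsilon\to0$.

\step2 Proof of \eqref{eq:SV}. Apply \eqref{eq:orth} with $\eta=\eta_s$, $w=u-\tilde u$ and $J=a(\nabla u)-a(\nabla\tilde u)-r$. In the norm of $L^2(\eta_s\,dx)$ we obtain
\[
\beta\|\nabla w\|^2\le\|r\|\|\nabla w\|+\kappa\big(\beta^{-1}\|\nabla w\|+\|r\|\big)\|\nabla w\| .
\]
Since $\kappa/\beta=\beta/2$, the first estimate follows. It implies the second estimate and uniqueness.

\step3 Existence. Let $a_j:=a-\mathbf 1_{|x_d|>j}\,a(\cdot,0)$. It defines a strongly monotone Lipschitz operator on $L^2(Z)$. The space $\pot\cap L^2(Z)$ is closed in $L^2(Z)$. By the usual contraction argument, it contains an element $\nabla u_j$ such that $a_j(\nabla u_j)$ is orthogonal to this space. Testing with compactly supported functions and with functions of $x_d$ shows $a_j(\nabla u_j)\in\sol$. By Step~2 with $\tilde u=0$, we have $\|\nabla u_j\|_\ul\lesssim\|a(\cdot,0)\|_\ul$. By Step~2 with $\tilde u=u_i$, the sequence $(\nabla u_j)$ is Cauchy in $L^2(\eta_0\,dx)$. Its limit is the solution.
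\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Sch}]
By \eqref{eq:SV}, $\|\nabla u\|_\ul\lesssim\|g\|_\gamma$. We use the interior estimate of \cite{Don12} for strongly elliptic systems whose coefficients and data are measurable in $x_d$ and $\gamma$-H\"older in $x'$. For a weak solution of $\dive(\mathbb L\nabla u+g)=0$ in a unit ball, it states that
\[
\|\nabla_{x'}u\|_{C^{0,\gamma}(B_{1/2})}+\|(\mathbb L\nabla u+g)e_d\|_{C^{0,\gamma}(B_{1/2})}\le C\big(\|\nabla u\|_{L^2(B_1)}+\|g\|_\gamma\big),
\]
with $C$ depending only on $d,\beta,\gamma,\|\mathbb L\|_\gamma$. We recover $\partial_du$ from these two quantities by inverting the uniformly positive matrix $a\mapsto(\mathbb L(a\otimes e_d))e_d$. The inverse is bounded in $\|\cdot\|_\gamma$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:P}]
\step1 Proof of (i). Write $DV(x,H)=\mathbb L(x)H+\mathcal R(x,H)$, where $\mathbb L=D^2V(\cdot,0)$ and
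\[
\mathcal R(x,H)=\mathbb M(x,H)H,\qquad\mathbb M(x,H)=\int_0^1\big(D^2V(x,tH)-D^2V(x,0)\big)\,dt .
\]
The function $\mathbb M$ is Lipschitz in $H$ and vanishes at $H=0$. For $x_d=y_d$,
\[
|\mathbb M(x,H)-\mathbb M(y,H)|\lesssim\min\{|H|,|x'-y'|^\alpha\}\le|H|^{1/2}|x'-y'|^\gamma .
\]
Hence fields $H,\tilde H$ in the ball $\mathcal B_r=\{\|\cdot\|_\gamma\le r\}$, $r\le1$, satisfy
\[
\|\mathcal R(H)\|_\gamma\lesssim r^{3/2},\qquad|\mathcal R(H)-\mathcal R(\tilde H)|\lesssim r|H-\tilde H| .
\]
Define $S(H)\in(A|0)+\pot$ by $\mathbb LS(H)+\mathcal R(H)-\tau\otimes e_d\in\sol$. Lemmas~\ref{L:Sch} and~\ref{L:SV} give, with $C_0=C_0(\alpha,d,p)$,
\[
\|S(H)\|_\gamma\le C_0(|z|+r^{3/2}),\qquad\|S(H)-S(\tilde H)\|_\ul\le C_0r\|H-\tilde H\|_\ul .
\]
Take $r=2C_0|z|$ and $\delta_1$ small. Then $S$ is a contraction of the complete metric space $(\mathcal B_r,\|\cdot\|_\ul)$. Its fixed point solves \eqref{eq:P}, so $\|P_z\|_\gamma\le2C_0|z|<\delta$. It follows that $\|D^2V(P_z)\|_\gamma\lesssim1$, and Lemma~\ref{L:Sch} applied to \eqref{eq:Q} bounds $Q_z\zeta$.

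\step2 Proof of (ii). Put $Q=Q_z(\tilde z-z)$. The field $P_z+Q$ solves the problem for $P_{\tilde z}$ up to the residual
\[
r=DV(P_z)+D^2V(P_z)Q-DV(P_z+Q),\qquad|r|\lesssim|\tilde z-z|^2 .
\]
So \eqref{eq:SV} gives the first estimate, and with it $\|P_{\tilde z}-P_z\|_\ul\lesssim|\tilde z-z|$. Likewise, $Q_z\zeta$ solves the problem for $Q_{\tilde z}\zeta$ up to a residual with $|r|\lesssim|P_{\tilde z}-P_z|$. This gives the second estimate.

\step3 Proof of (iii). Let a tilde refer to $\tilde\omega$, and write $\varrho$ for $\varrho(\omega(x_d),\tilde\omega(x_d))$. By Lemma~\ref{L:V}(iii) and Step~1, $\tilde P_z$ solves the problem for $P_z$ up to a residual with $|r|\lesssim|z|\varrho$. Thus
\[
\int_Z\eta_0|P_z-\tilde P_z|^2\lesssim|z|^2\md(\omega,\tilde\omega)^2 .
\]
For $\tilde Q_z\zeta$ the residual satisfies $|r|\lesssim\varrho+|P_z-\tilde P_z|$, and \eqref{eq:SV} applies once more.
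\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:G}]
\step1 Two derivatives. Write $P=P_z$, $\zeta_i=(B_i|\theta_i)$ and $Q_i=Q_z\zeta_i$. Define
\begin{align*}
f_0&=\int_\Box V(P)-\tau\cdot Pe_d,\\
f_1[\zeta_1]&=\int_\Box DV(P)\cdot(B_1|0)-\theta_1\cdot Pe_d,\\
f_2[\zeta_1,\zeta_2]&=\int_\Box D^2V(P)Q_2\cdot(B_1|0)-\theta_1\cdot Q_2e_d,\\
f_3[\zeta_1,\zeta_2,\zeta_3]&=\int_\Box D^3V(P)[Q_1,Q_2,Q_3].
\end{align*}
Lemma~\ref{L:P}(ii) allows us to differentiate under the average:
\[
DG_\nu(z)\cdot\zeta_1=\langle(DV(P)-\tau\otimes e_d)\cdot Q_1-\theta_1\cdot Pe_d\rangle_\nu .
\]
By \eqref{eq:HM} we may replace $Q_1$ by $(B_1|0)$, which gives \eqref{eq:DG}. Differentiating \eqref{eq:DG} gives $D^2G_\nu=\int f_2\,d\nu$, and this is continuous in $z$.

For $Q=Q_z(0|\theta)$ we have $\theta=\langle D^2V(P)Q\rangle_\nu e_d$. Using \eqref{eq:HM} again,
\[
-\partial_\tau^2G_\nu[\theta,\theta]=\theta\cdot\langle Qe_d\rangle_\nu=\langle D^2V(P)Q\cdot Q\rangle_\nu\ge\beta\langle|D^2V(P)Q|^2\rangle_\nu\ge\beta|\theta|^2 .
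\]

\step2 The third derivative. Let a tilde refer to $\tilde z$. By \eqref{eq:HM} and \eqref{eq:Q},
\begin{align*}
D^2G_\nu(z)[\zeta_1,\zeta_2]&=\langle D^2V(P)Q_2\cdot\tilde Q_1-\theta_2\cdot\tilde Q_1e_d-\theta_1\cdot Q_2e_d\rangle_\nu,\\
D^2G_\nu(\tilde z)[\zeta_2,\zeta_1]&=\langle D^2V(\tilde P)\tilde Q_1\cdot Q_2-\theta_1\cdot Q_2e_d-\theta_2\cdot\tilde Q_1e_d\rangle_\nu .
\end{align*}
Subtracting and using the symmetry of the Hessians, we get
\[
\big(D^2G_\nu(\tilde z)-D^2G_\nu(z)\big)[\zeta_1,\zeta_2]=\big\langle(D^2V(\tilde P)-D^2V(P))\tilde Q_1\cdot Q_2\big\rangle_\nu .
\]
Take $\tilde z=z+t\zeta_3$, divide by $t$, and let $t\to0$. Then $(\tilde P-P)/t\to Q_3$ in $L^2(\Omega\times\Box)$, while the other factors are bounded and converge in measure. Hence $D^3G_\nu=\int f_3\,d\nu$. This is continuous in $z$ by dominated convergence. If $|D^4V|\lesssim1$, it is Lipschitz by Lemma~\ref{L:P}(ii).

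\step3 Proof of \eqref{eq:fk}. Now let a tilde refer to $\tilde\omega$, and let $|\zeta_i|\le1$. By Lemma~\ref{L:V} and Lemma~\ref{L:P}(i), the integrands of $f_0$ and $f_1$ change by at most a constant times $|z|^2\varrho+|z||P-\tilde P|$ and $|z|\varrho+|P-\tilde P|$, respectively. Those of $f_2$ and, under \eqref{eq:reg}, of $f_3$ change by at most a constant times $\varrho+|P-\tilde P|+\sum_i|Q_i-\tilde Q_i|$. Lemma~\ref{L:P}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Leg}]
Write $\tilde z-z=(0|t)$. Since $\partial_\tau\tilde G(\tilde z)=-b=\partial_\tau G(z)$, we have
\begin{equation}\label{eq:xi}
\xi=\partial_\tau\tilde G(\tilde z)-\partial_\tau\tilde G(z).
\end{equation}
Thus $|t|/C\le|\xi|\le C|t|$. Taylor's formula at the maximizer $\tilde z$ gives
\begin{equation}\label{eq:taylor}
(\tilde G^*-G^*)(E)-X_0=-\int_0^1(1-s)\,\partial^2_\tau\tilde G\big(\tilde z-s(0|t)\big)[t,t]\,ds .
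\end{equation}
This proves \eqref{eq:L0}.

Now assume the $C^{3,1}$ bounds. Put $Y=|X_1|+|X_2|$ and note that $|\xi|\le|X_1|$. On the segment $[z,\tilde z]$ we have $D^2\tilde G=D^2G(z)+O(Y)$. Therefore \eqref{eq:xi} yields
\begin{equation}\label{eq:t}
t=-\mathbb A\xi+O(|X_1|Y),
\end{equation}
and \eqref{eq:taylor} yields \eqref{eq:L0b}. Moreover,
\begin{align*}
D\tilde G(\tilde z)-DG(z)&=X_1+D^2G(z)(0|t)+O(|X_1|Y),\\
D^2\tilde G(\tilde z)-D^2G(z)&=X_2+D^3G(z)(0|t)+O\big(|X_1|(|X_1|+|X_3|)\big).
\end{align*}
The first line, \eqref{eq:t} and \eqref{eq:dual} give \eqref{eq:L1}. By \eqref{eq:dual}, $D^2G^*(E)=\Phi(D^2G(z))$ and $D^2\tilde G^*(E)=\Phi(D^2\tilde G(\tilde z))$ for a fixed rational map $\Phi$. This map is smooth on the compact convex set of symmetric forms that have norm at most $M$ and $\tau\tau$-block at most $-1/M$. Linearizing $\Phi$ at $D^2G(z)$ costs $O(Y^2)$. The second line and \eqref{eq:t} then give \eqref{eq:L2}.
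\end{proof}

\section{Proofs of qualitative results}\label{S:4}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Each $F\in U_{\bar\delta}$ can be written as $R(\Id+E)$ with $R\in\SO(d)$ and $|E|=h$. By frame indifference it suffices to consider $F=\Id+E$, with $E=(A|b)$ and $|E|<\bar\delta$, and to prove the bounds with $|E|$ in place of $h$. We decrease $\bar\delta\le1$ finitely many times below.

\step1 Dual points. Let $\nu$ be shift-invariant. Since $P_0=0$, we have $DG_\nu(0)=0$. So the strongly concave function $\tau\mapsto\tau\cdot b+G_\nu(A|\tau)$ has gradient $O(|E|)$ at $\tau=0$. For small $\bar\delta$, it follows that $E$ has a unique dual point $z=z_\nu(E)$, and $|z|\lesssim|E|$. Thus $G_\nu^*$ is $C^3$ on $\{|E|<\bar\delta\}$. By \eqref{eq:DG}, the dual point is characterized by the first of the identities
\begin{equation}\label{eq:means}
\langle P_z\rangle_\nu=E,\qquad DG_\nu^*(E)=\langle DV(P_z)\rangle_\nu .
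\end{equation}
The second follows from \eqref{eq:P}, \eqref{eq:DG} and \eqref{eq:dual}.

\step2 The cell problem. Let $\omega^L$ be the periodic extension of $\omega|_{(0,L)}$. Let $\nu_L=\nu_L(\omega)$ be the law of $T_s\omega^L$ for $s$ uniform in $(0,L)$. For $z=(A|\tau)$ with $|z|<\delta_1$, the field $P=P_z(\omega^L)$ is $\Box_L$-periodic, and $\langle\cdot\rangle_{\nu_L}$ is the mean over $\Box_L$. We claim that for \emph{every} $b\in\R^d$,
\begin{equation}\label{eq:calib}
\WL(\omega,\Id+(A|b))+\mu\mathcal D(A|b)\ge\tau\cdot b+G_{\nu_L}(z),\quad\text{with equality if }b=\langle Pe_d\rangle_{\nu_L}.
\end{equation}
Indeed, let $H=(A|b)+\nabla\varphi$ with $\varphi\in W^{1,p}_{\rm per}(\Box_L;\R^d)$. As $p\ge d$, we have $\fint_{\Box_L}\mathcal D(H)=\mathcal D(A|b)$. Lemma~\ref{L:V}(ii) gives
\[
\fint_{\Box_L}\widetilde W(H)\ge\fint_{\Box_L}V(P)+DV(P)\cdot(H-P).
\]
The field $H-P$ is the sum of $(b-\langle Pe_d\rangle_{\nu_L})\otimes e_d$ and the gradient of a periodic function. By \eqref{eq:P}, the right side equals $\tau\cdot b+G_{\nu_L}(z)$. If $b=\langle Pe_d\rangle_{\nu_L}$, then $H=P$ is admissible and gives equality. This proves \eqref{eq:calib}. Choosing $z=z_{\nu_L}(E)$, we find
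\begin{equation}\label{eq:WL}
\WL(\omega,F)=G^*_{\nu_L}(E)-\mu\mathcal D(E).
\end{equation}

\step3 Proof of (i). From now on $z=z_\PP(E)$. For $0<s<L$ we have $\md(T_s\omega,T_s\omega^L)\lesssim e^{-\kappa\min\{s,L-s\}/2}$. So whenever \eqref{eq:fk} holds,
\begin{equation}\label{eq:bdry}
\Big|D^kG_{\nu_L}(z)-\fint_0^Lf_k(T_s\omega,z)\,ds\Big|\lesssim\frac{|z|^{(2-k)_+}}L .
\end{equation}
By the ergodic theorem, $D^kG_{\nu_L}(z)\to D^kG_\PP(z)$ almost surely for $k=0,1$. Now \eqref{eq:L0} and \eqref{eq:WL} prove (i), with
\begin{equation}\label{eq:Wh}
\Wh(F)=G_\PP^*(E)-\mu\mathcal D(E).
\end{equation}

\step4 Proof of (ii) and (v). Define $\varphi_F$ for every $\omega$ by $\nabla\varphi_F=P_z-E$ and $\int_\Box\varphi_F=0$. The Lipschitz bound and (v) follow from Lemma~\ref{L:P}, and $\langle\nabla\varphi_F\rangle=0$ from \eqref{eq:means}. The corrector equation follows from \eqref{eq:P}, Lemma~\ref{L:V}(ii) and Piola's identity $\dive D\mathcal D(P_z)=0$.

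Write $\varphi_F=\bar\varphi(x_d)+w$, where $\bar\varphi$ is the mean over $\T$. Then $w$ is bounded and Lipschitz. The ergodic theorem applied to $\bar\varphi'$ gives sublinearity. If $M$ is a minor, cutting off $w$ near $x_d=0$ and $x_d=j$ shows that
\[
\int_{\T\times(0,j)}M(F+\nabla\varphi_F)\,dx=\int_0^jM(F+\bar\varphi'\otimes e_d)\,dx_d+O(1).
\]
The last integrand is affine in $\bar\varphi'$. Taking expectations and letting $j\to\infty$ gives
\begin{equation}\label{eq:minors}
\langle M(F+\nabla\varphi_F)\rangle=M(F).
\end{equation}
Since $G_\PP^*(E)=\langle V(P_z)\rangle$, the one-cell formula follows from \eqref{eq:Wh} and \eqref{eq:minors}.

For uniqueness, let $\varphi$ have the properties in (ii), and put $P=E+\nabla\varphi$. Then $|P|\le(1+c)|E|<\delta$, so $\dive DV(P)=0$. The mean traction $\hat\tau=\int_\T DV(P)e_d\,dx'$ is independent of $x_d$. It is therefore shift-invariant, hence deterministic, and $|\hat\tau|\lesssim|E|$. Lemma~\ref{L:SV} gives $P=P_{(A|\hat\tau)}$. Finally, $\langle P\rangle=E$ forces $(A|\hat\tau)=z$.

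\step5 Proof of (iii) and (iv). The regularity follows from \eqref{eq:WL} and \eqref{eq:Wh}. The formula for $D\Wh$ follows from \eqref{eq:means} and \eqref{eq:minors}. By Lemma~\ref{L:P}, $E\mapsto P_{z_\PP(E)}$ is differentiable, with derivative
\[
Q:=H+\nabla\varphi_{F,H}=Q_z\big(Dz_\PP(E)H\big),\qquad|Q|\lesssim|H|,\qquad\langle Q\rangle=H .
\]
We may thus differentiate the corrector equation and the formula for $D\Wh$, which completes (iii). By \eqref{eq:means}, \eqref{eq:Q} and \eqref{eq:HM},
\[
D^2G_\PP^*(E)[H,H]=\langle D^2V(P_z)Q\rangle\cdot H=\langle D^2V(P_z)Q\cdot Q\rangle\ge\beta|H|^2 .
\]
As $\mathcal D$ is affine on rank-one lines, (iv) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:two}]
Identify $\R^2$ with $\mathbb C$ and write $Fx=F^+x+F^-\bar x$. Then
\[
\det F=|F^+|^2-|F^-|^2,\qquad\dist^2(F,\SO(2))=2(|F^+|-1)^2+2|F^-|^2 .
\]
Let $0\ne\chi\in C_c^\infty((-\frac12,\frac12)^2;[0,1])$, and let $(\epsilon_k)_{k\in\Z^2}$ be independent and uniform in $\{0,1\}$. We use a material of harmonic type \cite{Joh60}:
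\[
W(x,F)=\Big(\frac1{q(x)}-1\Big)(|F^+|-1)^2+|F^-|^2,\qquad q=\frac14+\frac14\sum_k\epsilon_k\chi(\cdot-k).
\]
Suppose $\varphi$ is a solution as in the statement. Put $u=Fx+\varphi$ and $w=(\nabla u)^+=\partial u$, so that $||w|-1|<1/8$. The energy $W+\det$ depends on $\nabla u$ only through $w$. Its Euler--Lagrange equation says that
\[
J=\Big(1+\frac{|w|-1}q\Big)\frac w{|w|}
\]
is holomorphic. By Liouville's theorem, $J=se^{i\theta}$ is constant. The bracket is positive, so $w=e^{i\theta}(1+(s-1)q)$. Sublinearity and $|F^+|\ne1$ exclude $s=1$.

We have $\partial(\bar x^{-2})=0$ away from the origin, and $u$ is Lipschitz. Integration by parts therefore bounds $\int_{1<|x|<r}\bar x^{-2}w(y+x)\,dx$ uniformly in $r>1$ and $y\in\Z^2$. Since $\bar x^{-2}$ has mean zero on circles and $s\neq1$, the integrals
\[
I(y,r)=\int_{1<|x|<r}\operatorname{Re}(\bar x^{-2})\,\big(q(y+x)-\tfrac14\big)\,dx
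\]
are uniformly bounded too. But almost surely every finite pattern occurs in $(\epsilon_k)$. For each $r$ we may thus choose $y$ with $\epsilon_{y+k}=\mathbf 1_{\operatorname{Re}k^2>0}$ for $|k|\le r+1$. Then $I(y,r)\ge C^{-1}\ln r-C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}, part (i)]
\step1 One-dimensional states. For $z=(A|\sigma)$ let
\[
g(m,z):=\min_{b\in\R^d}\big(W(m,(A|b))-\sigma\cdot b\big),
\]
and let $F_z(m)=(A|b_z(m))$ be the unique minimizer. By Assumption~\ref{A:2} and the implicit function theorem, the following hold for $z$ in bounded sets, uniformly in $m$. The matrix $F_z(m)$ is bounded and Lipschitz in $m$. The map $m\mapsto g(m,\cdot)$ is bounded into $C^4$ and Lipschitz into $C^3$. Finally, $\partial_\sigma g=-b_z(m)$, and $\partial_\sigma^2g=-(\partial_b^2W)^{-1}$ is uniformly negative.

For a probability measure $\pi$ on $\R^n$ put $G_\pi:=\int g(m,\cdot)\,d\pi(m)$. Testing with $b=r\sigma/|\sigma|$ shows $g(m,z)\le C(r,|A|)-r|\sigma|$ for every $r>0$, while $g(m,(A|0))\ge-1/\alpha$. Hence every $F$ has a unique dual point $z_\pi(F)$, bounded in terms of $|F|$ uniformly in $\pi$. The map $z_\pi$ is a homeomorphism of $\R^{d\times d}$ with inverse $z\mapsto\int F_z(m)\,d\pi$, and
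\[
G_\pi^*(F)=\int W(m,F_{z_\pi(F)}(m))\,d\pi(m).
\]
From now on $\pi$ is the law of $\omega(0)$, and $\pi_L$ is the empirical distribution of $\omega$ on $(0,L)$. We obtain \eqref{eq:Fm} with $F_m=F_{z_\pi(F)}(m)$, and $\Wl=G_\pi^*$. Since $W(m,(A|b))\ge g(m,z)+\sigma\cdot b$, no stationary one-dimensional corrector has smaller energy. Using $F_{z_{\pi_L}(F)}(\omega(x_d))$ as a competitor in \eqref{eq:cell} gives
\begin{equation}\label{eq:up}
\WL(\omega,F)\le G^*_{\pi_L}(F)\qquad\text{for all }F .
\end{equation}

\step2 A lower bound. Let $z=(A|\sigma)\in z_\pi(\mathcal S)$. Let $\omega$ take values in $K$ a.e., as it does almost surely under $\PP$ and $\PP_L$. We claim that
\begin{equation}\label{eq:low}
\WL(\omega,(A|b))\ge\sigma\cdot b+G_{\pi_L}(z)\qquad\text{for all }b\in\R^d .
\end{equation}
Set $\Gamma(m,H):=W(m,F_z(m)+H)-W(m,F_z(m))-\sigma\cdot He_d$. For bounded $a$ we have $|\Gamma(m,a\otimes e_d)|\le C|a|^2$. By \eqref{eq:S} and mollification,
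\[
\int\Gamma(\omega^L(x_d),\nabla\psi)\,dx\ge0
\]
for all compactly supported Lipschitz maps $\psi$. Cutting off in $x'$ over many periods, we see that the same inequality holds on $(0,L)^{d-1}\times\R$ if $\psi$ is Lipschitz, $L$-periodic in $x'$ and compactly supported in $x_d$.

Let $\varphi$ be smooth and $\Box_L$-periodic. Write
\[
(A|b)+\nabla\varphi-F_z(\omega^L(x_d))=\nabla\psi+a\otimes e_d,
\]
with $\psi$ periodic and Lipschitz and $a\in\R^d$. Let $\chi_j(x_d)$ be a $1$-Lipschitz cut-off of $(0,jL)$ supported in $[-1,jL+1]$. Let $l_j$ be the hat function that rises from $0$ to $jL$ on $[0,jL]$ and returns to $0$ on $[jL,jL+j^2]$. We test with $\chi_j\psi+l_j(x_d)a$. The two cut-off layers contribute $O(1)$ as $j\to\infty$. The long return contributes at most $Cj^2(L|a|/j)^2=O(1)$. Thus
\[
j\int_{\Box_L}\Gamma(\omega(x_d),\nabla\psi+a\otimes e_d)\,dx+O(1)\ge0 .
\]
Letting $j\to\infty$ gives $\fint_{\Box_L}W((A|b)+\nabla\varphi)\ge\sigma\cdot b+G_{\pi_L}(z)$. By density and the growth condition, \eqref{eq:low} follows.

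\step3 Sufficiency. Let $F\in\mathcal S$ and $z=z_\pi(F)$. Apply Lemma~\ref{L:Leg} to $G=G_\pi$ and $\tilde G=G_{\pi_L}$ on a large ball independent of $\omega$ and $L$. Then \eqref{eq:up}, \eqref{eq:low} and \eqref{eq:L0} give
\begin{equation}\label{eq:sandwich}
X_0\le\WL(\omega,F)-\Wl(F)\le X_0+C|\xi|^2 .
\end{equation}
By the ergodic theorem, $X_0$ and $\xi$ tend to zero $\PP$-almost surely. Hence $\Wh(F)=\Wl(F)$.

\step4 Necessity. Suppose $\psi$ violates \eqref{eq:S}. After a translation and a dilation we may assume $\psi\in C_c^\infty(\Box;\R^d)$. Denote the inner integral in \eqref{eq:S} by $I(m,x_d)$. It is bounded and Lipschitz in both variables. So there is a step function $m:(0,1)\to K$ with $\int_0^1I(m(s),s)\,ds<0$. By richness there are $\lambda,\varepsilon>0$ such that
\[
\mathcal B:=\Big\{\omega:\int_0^1I(\omega(\lambda s),s)\,ds\le-\varepsilon\Big\}
\]
has positive probability. Let $L$ be a multiple of $\lambda$. Let $\psi_L$ be the sum of the maps $\lambda\psi((\cdot-y)/\lambda)$ over all $y\in\lambda\Z^d\cap[0,L)^d$ with $T_{y_d}\omega\in\mathcal B$. Put $\xi=\fint_0^L(F_{\omega(s)}-F)e_d\,ds$. The field $F_{\omega(x_d)}-\xi\otimes e_d+\nabla\psi_L$ is bounded and admissible in \eqref{eq:cell}. By stationarity,
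\[
\E[\WL(F)]\le\Wl(F)-\varepsilon\,\PP(\mathcal B)+C\,\E[|\xi|].
\]
Letting $L\to\infty$ and using dominated convergence gives $\Wh(F)<\Wl(F)$.
\end{proof}

\section{Stochastic intermediate results}\label{S:5}

Only spatial averages of local observables have to be controlled.

\begin{lemma}\label{L:var}
If $\PP_L$ has a spectral gap, or if $\PP$ is integrably mixing, then $v_L\le C/L$. In the first case, every $f$ that is $1$-Lipschitz for $\md$ satisfies
\[
\E_L\big[\exp(\sqrt L\,|\mathcal F|/C)\big]\le2,\qquad\text{where }\mathcal F:=\fint_0^Lf(T_s\omega)\,ds-\E_L[f].
\]
The constant depends only on $\kappa$ and on $\rho$ or $\int_0^\infty\mathfrak m$.
\end{lemma}

\begin{lemma}\label{L:X}
In the setting of Theorem~\ref{T:2}, let $F=\Id+E$ with $|E|=h$. For $0\le k\le3$ put
\[
z=z_\PP(E),\qquad h_k=h^{(2-k)_+},\qquad X_k=D^k(G_{\nu_L}-G_\PP)(z),\qquad\epsilon=\sum_{k=0}^3\frac{|X_k|}{h_k},
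\]
with $0/0=0$. Let $r_L=e^{-\kappa L/8}$ for a periodic approximation, and $r_L=1/L$ for $\PP_L=\PP$. Then
\begin{equation}\label{eq:X}
\epsilon\lesssim1,\qquad\E_L[\epsilon^2]\lesssim v_L+r_L^2,\qquad|\E_L[X_k]|\lesssim h_kr_L .
\end{equation}
With a spectral gap, also $\E_L[\exp(\sqrt L\,\epsilon/C)]\le2$. For laminates, $\E_L[X_0]=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:var}]
Subtracting a constant, we may assume $|f|\le C$.

\step1 Spectral gap. In the periodic case, an admissible perturbation at $y$ satisfies
\[
\md\big(T_s(\omega+t\delta\omega),T_s\omega\big)\le C|t|e^{-\kappa\dist(y-s,L\Z)/2}.
\]
Hence $\partial_y\mathcal F\le C/L$. For $\PP_L=\PP$ we get $\partial_y\mathcal F\le CL^{-1}e^{-\kappa\dist(y,(0,L))/2}$ in the same way. In both cases $\int_I(\partial_y\mathcal F)^2\,dy\le C/L$ for every $\omega$. This gives $v_L\le C/L$.

Exponential moments follow by the classical argument, cf.\ \cite{GM83}. Let $\phi(\lambda)=\E_L[e^{\lambda\mathcal F}]$. The spectral gap for $e^{\lambda\mathcal F/2}$ reads
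\[
(1-C\lambda^2/L)\,\phi(\lambda)\le\phi(\lambda/2)^2 .
\]
Since $\mathcal F$ is bounded and centered, $\phi(2^{-j}\lambda)^{2^j}\to1$. Iteration gives
\[
\phi(\lambda)\le\prod_{j\ge0}\big(1-4^{-j}C\lambda^2/L\big)^{-2^j}\le e^2\qquad\text{if }C\lambda^2\le L/2 .
\]
Jensen's inequality yields the claim with a larger constant.

\step2 Mixing. For a periodic approximation,
\[
\Var_L(\mathcal F)=\frac2L\int_0^{L/2}\Cov_L(f,f\circ T_s)\,ds .
\]
Given $s\in(0,L/2)$, put $r=\frac14\min\{s,L/2-s\}$ and $f^r(\omega)=f(\mathbf 1_{(-r,r)}\omega)$. Then $|f-f^r|\le Ce^{-\kappa r/2}$. The pair $(f^r,f^r\circ T_s)$ depends on an interval of length at most $L/2$, so it has the same law under $\PP_L$ and $\PP$. Its two entries depend on intervals at distance at least $s/2$. The covariance inequality for bounded, strongly mixing variables gives
\[
|\Cov_L(f,f\circ T_s)|\le C\big(\mathfrak m(s/2)+e^{-\kappa r/2}\big).
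\]
The integral of the right side over $(0,L/2)$ is bounded uniformly in $L$. For $\PP_L=\PP$, use $\Var(\mathcal F)\le\frac2L\int_0^L|\Cov(f,f\circ T_s)|\,ds$ and $r=s/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:X}]
Since $|z|\lesssim h$, \eqref{eq:fk} shows that $f_k=f_k(\cdot,z)$ is Lipschitz for $\md$ with constant $\lesssim h_k$. As $\md\lesssim1$, we get $\epsilon\lesssim1$. We claim that $\PP_L$-almost surely
\begin{equation}\label{eq:split}
X_k=\Big(\fint_0^Lf_k(T_s\omega)\,ds-\E_L[f_k]\Big)+O(h_kr_L).
\end{equation}
For $\PP_L=\PP$ this is \eqref{eq:bdry}. For a periodic approximation we have $\omega^L=\omega$, so the error equals $\E_L[f_k]-\E[f_k]$. Replacing $\omega$ by $\mathbf 1_{(-L/4,L/4)}\omega$ changes $f_k$ by $O(h_ke^{-\kappa L/8})$ and makes the two expectations equal. This proves \eqref{eq:split}, and hence \eqref{eq:X}. The exponential bound follows by applying Lemma~\ref{L:var} to the components of $f_k$. For laminates, \eqref{eq:pointwise} shows that $G_{\nu_L}(z)$ is the mean over $(0,L)$ of a function of $\omega(s)$. Its expectation is therefore $G_\PP(z)$.
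\end{proof}

\section{Proofs of quantitative results}\label{S:6}

\subsection{Small strains: Theorem~\ref{T:2} and Corollary~\ref{C:MC}}

\begin{proof}[Proof of Theorem~\ref{T:2}]
By frame indifference we may take $F=\Id+E$ with $|E|=h\le1$. We use the notation of Lemma~\ref{L:X}.

\step1 Pathwise expansion. By \eqref{eq:WL} and \eqref{eq:Wh}, $\Delta_\ell=D^\ell(G_{\nu_L}^*-G_\PP^*)(E)$. Lemma~\ref{L:G} allows us to apply Lemma~\ref{L:Leg} with $G=G_\PP$, $\tilde G=G_{\nu_L}$ and $M\lesssim1$. Set
\[
Y_0=X_0,\qquad Y_1=\Lambda_1X_1,\qquad Y_2=\Lambda_2(X_1,X_2).
\]
Since $|X_k|\le h_k\epsilon$ and $\epsilon\lesssim1$, estimates \eqref{eq:L0}, \eqref{eq:L1} and \eqref{eq:L2} give
\begin{equation}\label{eq:path}
|\Delta_\ell-Y_\ell|\lesssim h^{2-\ell}\epsilon^2,\qquad|\Delta_\ell|\lesssim h^{2-\ell}\epsilon .
\end{equation}

\step2 Proof of (i) and (ii). The maps $\Lambda_1,\Lambda_2$ are deterministic and linear, so \eqref{eq:X} gives $|\E_L[Y_\ell]|\lesssim h^{2-\ell}r_L$. Taking expectations in \eqref{eq:path}, we obtain
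\[
|\E_L[\Delta_\ell]|\lesssim h^{2-\ell}(v_L+r_L),\qquad\E_L[|\Delta_\ell|^2]\lesssim h^{4-2\ell}(v_L+r_L^2).
\]
As $r_L\lesssim1/L$, this proves (i). Lemma~\ref{L:var} then gives \eqref{eq:nolog}. For $\mathcal C$ we take a multiple of $\sqrt L\,\epsilon$.

\step3 Proof of (iii). By \eqref{eq:DG}, the vector $\xi$ of Lemma~\ref{L:Leg} is
\[
\xi=\langle P_ze_d\rangle_{\nu_L}-Ee_d=\xi_L(\omega^L).
\]
This equals $\xi_L(\omega)$ if $\omega$ is $L$-periodic. For laminates it does so for every $\omega$, by \eqref{eq:pointwise}. Taking expectations in \eqref{eq:L0} and using Lemma~\ref{L:X} for $\E_L[X_0]$ gives \eqref{eq:twosided} and its version for laminates.

Since $\mathcal D$ is affine in the last column, $\mathbb A\xi\cdot\xi=D^2\Wh(F)[\xi\otimes e_d,\xi\otimes e_d]$. The right side of \eqref{eq:L0b} is $\lesssim h^2\epsilon^3$. With a spectral gap, $\E_L[\epsilon^3]\le CL^{-3/2}$, and \eqref{eq:leading} follows.
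\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:MC}]
Let $E=(A|b)$ with $|E|<\bar\delta$, and put $\nu=\frac1N\sum_i\nu_L(\omega_i)$ and $z=z_\nu(E)$. Apply \eqref{eq:calib} to $\omega_i$ and $b+a_i$, and average over $i$. Since $\mathcal D$ is affine in the last column and $G_\nu$ is linear in $\nu$,
\[
W_{L,N}(\Id+E)\ge G_\nu^*(E)-\mu\mathcal D(E).
\]
Equality is attained by $a_i=\langle P_ze_d\rangle_{\nu_L(\omega_i)}-b$, and these vectors sum to zero by \eqref{eq:means}. So $W_{L,N}$ is $C^3$, and \eqref{eq:path} holds with $\nu$ in place of $\nu_L$. The new $X_k$ are averages of $N$ independent copies of \eqref{eq:split}. Hence $\E_L[\epsilon^2]\lesssim v_L/N+r_L^2$, which proves the claim.
\end{proof}

\subsection{Large strains: Theorem~\ref{T:3}, parts (ii) and (iii)}

\begin{proof}
We keep the notation from the proof of part (i). Let $z=z_\pi(F)$. Then
\[
X_k=\fint_0^LD^kg(\omega(s),z)\,ds-\E[D^kg(\omega(0),z)],\qquad0\le k\le3 .
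\]
These variables are bounded, and $\E_L[X_k]=0$. The observable $\omega\mapsto\int_0^1D^kg(\omega(s),z)\,ds$ is Lipschitz for $\md$. Its centered spatial average differs from $X_k$ by $O(1/L)$. Therefore
\begin{equation}\label{eq:Xlam}
\E_L[|X_k|^2]\le C(v_L+L^{-1}).
\end{equation}
Part (ii) follows from \eqref{eq:sandwich}, \eqref{eq:Xlam} and $|\xi|\le|X_1|\le C$.

Now let $F$ be interior to $\mathcal S$. Then $\Wh=G_\pi^*$ near $F$, and $z$ is interior to $z_\pi(\mathcal S)$. By \eqref{eq:L0} there is $r>0$, independent of $L$, such that $z_{\pi_L}(F)$ is interior to $z_\pi(\mathcal S)$ on the event
\[
\mathcal G:=\{|\xi|<r\}\cap\{\omega(s)\in K\text{ for a.e. }s\}.
\]
On $\mathcal G$ we thus have $z_{\pi_L}(\tilde F)\in z_\pi(\mathcal S)$ for all $\tilde F$ near $F$. Using this point in \eqref{eq:low} and comparing with \eqref{eq:up}, we find $\WL(\omega,\cdot)=G^*_{\pi_L}$ near $F$. In particular $\WL(\omega,\cdot)$ is $C^3$ there. With $Y_\ell$ as in the proof of Theorem~\ref{T:2}, Lemma~\ref{L:Leg} gives
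\[
|\Delta_\ell-Y_\ell|\le C\sum_k|X_k|^2\qquad\text{on }\mathcal G .
\]
Chebyshev's inequality and \eqref{eq:Xlam} give $\PP_L(\mathcal G^c)\le C(v_L+L^{-1})$. Since $Y_\ell$ is bounded and centered,
\[
|\E_L[\mathbf 1_{\mathcal G}Y_\ell]|=|\E_L[\mathbf 1_{\mathcal G^c}Y_\ell]|\le C\,\PP_L(\mathcal G^c).
\]
Together with \eqref{eq:Xlam}, these estimates prove (iii).
\end{proof}

\end{document}
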